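\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\parskip=\medskipamount
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\pmb{\Gamma}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fpd}[2]{\frac{\partial #1}{\partial #2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Global integrable solutions of the $k$-symplectic field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $k$-symplectic field equations of a relativistic sigma model, with arbitrary potential and magnetic terms and in any space-time dimension $k\geq 2$, have an integrable solution defined on the whole phase space, provided that the target carries a nowhere vanishing vector field. The phase space is then foliated by solutions of the Euler-Lagrange equations. If a symmetry group of positive dimension acts freely and properly, no condition on the target is needed and the solution can be taken invariant. It can also be made to contain any given nondegenerate local field. For wave maps in two space-time dimensions the condition on the target is necessary for such a foliation. In Euclidean signature we obtain existence near every compact subset of the phase space.
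\end{abstract}

\section{Introduction}

Geometric field theory has long taken its lead from mechanics, where a Lagrangian determines a vector field on a finite-dimensional phase space and the motions are its integral curves. The polysymplectic, or $k$-symplectic, formalism of G\"unther \cite{Gunther} is the most direct version of this idea (see the monograph \cite{book}). For fields that depend on $k$ parameters and take values in a manifold $Q$, it replaces the vector field by a $k$-vector field on the bundle $T^1_kQ$, and the Euler-Lagrange equations by one algebraic equation. For a regular Lagrangian this equation always has solutions. A solution describes fields, however, only if it is \emph{integrable}, which means that its $k$ components commute. In that case it selects one local field through each point of the phase space.

The theory of symmetry reduction in this formalism rests on such objects. Lagrange-Poincar\'e reduction \cite{BMS}, polysymplectic reduction \cite{MRSV}, and the cotangent bundle and Routh reduction of Capriotti, D\'iaz, Garc\'ia-Tora\~no Andr\'es and Mestdag \cite{CDGM} all start from an invariant $k$-vector field on the phase space. The reconstruction results of \cite{BMS,CDGM} express its integrability through that of the reduced $k$-vector field and the flatness of a connection. They do not say whether an integrable solution exists.

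This existence problem is an old one. Echeverr\'ia-Enr\'iquez, Mu\~noz-Lecanda and Rom\'an-Roy \cite{EMR99,EMR02} wrote down the integrability conditions in the multisymplectic setting. They observed that no way of guaranteeing a solution was known, and suggested the Cauchy-Kovalevskaya theorem where it applies. The integrability algorithm of \cite{LMMMR} looks instead for a submanifold on which a given solution is integrable. Paufler and R\"omer \cite{PR} remark that one should not expect, in general, a family of fields that foliates the phase space. In \cite[\S 2.3]{RRSV} it is stated that a field with closed embedded image is an integral section of an integrable solution. The solution is built there with a partition of unity, which does not preserve the commutation relations away from the given field, so the existence question is not settled by that argument. Recent work still treats integrability as a strong assumption \cite[Remark 2.1]{LZ}. Families with one member through each $1$-jet also occur, again as a hypothesis, in the uniqueness theory of G\'alvez and Mira for elliptic equations \cite{GM}. We know of no earlier theorem that produces an integrable solution on the whole phase space for a general class of interacting theories.

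In this paper we prove such a theorem for the standard relativistic models. These are the sigma models on $k$-dimensional Minkowski space, with an arbitrary target metric, potential and magnetic terms. They include all nonlinear Klein-Gordon systems and wave maps. Let a Lie group $G$, possibly trivial, act freely and properly by symmetries. Theorem~\ref{thm:main} gives a $G$-invariant integrable solution on all of $T^1_kQ$, whose integral sections foliate $T^1_kQ$, unless $G$ is discrete and $Q/G$ is a closed manifold of nonzero Euler characteristic. No analyticity, smallness or growth condition is imposed. Moreover, every local field with a nondegenerate $2$-jet is, near the point in question, an integral section of such a global solution.

The leaves of our foliation are fields defined on small boxes with null faces, whose first derivatives tend to infinity at the boundary. We build them by moving one face at a time. A wave on a thin layer along a face changes the first derivatives by a definite amount, and leaves the field on the old box untouched. The main difficulty is to keep the leaves from meeting each other during infinitely many such moves. We solve it with a transversality condition that already accounts for all future layers, regarded as infinitely thin. The thin waves are of the kind studied in geometric optics for pulses \cite{AR}, and their amplitude obeys a linear equation because of the null condition \cite{Klainerman}. The form of the transversality condition is borrowed from complementarity problems \cite{CPS}. Obtaining a proper map by pushing the boundary infinitely often is a familiar device in complex analysis \cite{Forstneric}.

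In Section~\ref{sec:prelim} we recall the field equations and introduce the class of Lagrangians. In Section~\ref{sec:seed} we construct a family of local fields along a submanifold of codimension $k$ (Proposition~\ref{prop:seed}). Section~\ref{sec:boxes} contains the transversality condition, the thin waves (Lemma~\ref{lem:wave}) and the proof that a face can be moved (Proposition~\ref{prop:move}). Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}, where we also give its consequences for reduction and reconstruction.

The examples in Section~\ref{sec:examples} show the limits of the result. The integral sections cannot, in general, be defined on all of $\R^k$. For wave maps with $k=2$ the Euler characteristic is a true obstruction to a foliation (Proposition~\ref{prop:euler}). For harmonic maps, where there are no null faces, we only obtain a solution near each compact set (Proposition~\ref{prop:harmonic}). The global problem in Euclidean signature, and for Lagrangians with quasilinear field equations, remains open.

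\section{Preliminaries}\label{sec:prelim}

Throughout, $k\geq 2$, $Q$ is a connected manifold of dimension $n\geq 1$, and all maps are smooth. Sums over the indices $a,b=1,\dots,k$ are written out, and $\partial_a=\partial/\partial t^a$.

\subsection{Lagrangian $k$-symplectic field theory}

The bundle $T^1_kQ$ is the Whitney sum of $k$ copies of $TQ$. Its points are written $(v_1,\dots,v_k)$, with induced coordinates $(q^i,v^i_a)$. The prolongation of a map $\phi$ from an open subset of $\R^k$ to $Q$ is $\phi^{(1)}=(\partial_1\phi,\dots,\partial_k\phi)$.

A $k$-vector field on a manifold is a family $(X_1,\dots,X_k)$ of vector fields. An \emph{integral section} is a map $\varphi$, defined on an open subset of $\R^k$, with $\partial_a\varphi=X_a\circ\varphi$. The $k$-vector field is \emph{integrable} if an integral section passes through every point or, equivalently, if $[X_a,X_b]=0$ for all $a,b$.

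For a Lagrangian $L\colon T^1_kQ\to\R$, put $\omega^a_L=dq^i\wedge d(\partial L/\partial v^i_a)$ and $E_L=\sum_a v^i_a\,\partial L/\partial v^i_a-L$. The $k$-symplectic field equation for a $k$-vector field $\Ga$ on $T^1_kQ$ is
\begin{equation}\label{eq:kEL}
\sum_a\Gamma_a\lrcorner\,\omega_L^a=dE_L. \tag{k-EL}
\end{equation}
If $L$ is regular, a computation in coordinates \cite{book} shows that \eqref{eq:kEL} is equivalent to
\begin{equation}\label{eq:sopde}
\Gamma_a(q^i)=v^i_a,\qquad \sum_a\Gamma_a\Big(\fpd{L}{v^i_a}\Big)=\fpd{L}{q^i}.
\end{equation}
We will always obtain integrable solutions in the following way.

\begin{lemma}\label{lem:family}
Let $L$ be regular, let $\Sigma$ be a manifold and let $\Omega\subset\Sigma\times\R^k$ be open. Let $(c,t)\mapsto\phi_c(t)$ be a map $\Omega\to Q$ such that each $\phi_c$ solves the Euler-Lagrange equations. Assume that $\Phi(c,t)=\phi_c^{(1)}(t)$ is a diffeomorphism onto an open subset of $T^1_kQ$. Then $\Gamma_a=\Phi_*\partial_a$ is an integrable solution of \eqref{eq:kEL} on that subset. It is invariant if $\Phi$ is equivariant for a group that acts trivially on $\R^k$.
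\end{lemma}

\begin{proof}
The $\Gamma_a$ commute, and the maps $\phi_c^{(1)}$ are integral sections. Along these, \eqref{eq:sopde} is the Euler-Lagrange equation of $\phi_c$. The last claim is clear.
\end{proof}

\subsection{Relativistic Lagrangians}\label{sec:relativistic}

\begin{definition}
A Lagrangian is \emph{relativistic} if it has the form
\begin{equation}\label{eq:L}
L=\frac12\sum_{a,b}\eta^{ab}g(v_a,v_b)+\sum_aA^a(v_a)-V(q).
\end{equation}
Here $(\eta^{ab})$ is a constant symmetric matrix of signature $(+,-,\dots,-)$, $g$ is a pseudo-Riemannian metric on $Q$, the $A^a$ are $1$-forms and $V$ is a function on $Q$.
\end{definition}

The opposite sign convention for $\eta$ is absorbed by $g$. Such a Lagrangian is hyperregular, and its Euler-Lagrange equations are
\begin{equation}\label{eq:EL}
\sum_{a,b}\eta^{ab}\nabla_a\partial_b\phi=\sum_a\mathcal Z^a(\partial_a\phi)-\operatorname{grad}V,\qquad g(\mathcal Z^av,u)=dA^a(u,v).
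\end{equation}

We fix a free and proper action of a Lie group $G$ on $Q$ that leaves $L$ invariant. The group may be trivial. Our only further assumption will be:
\begin{enumerate}
\item[(E)] $Q$ carries a nowhere vanishing $G$-invariant vector field.
\end{enumerate}
Invariant vector fields are sections of the vector bundle $TQ/G\to Q/G$. If $\dim G\geq1$, its rank exceeds the dimension of the base, and (E) holds by general position. If $G$ is discrete, Hopf's theorem shows that (E) fails only when $Q/G$ is closed and has nonzero Euler characteristic.

A linear change of the coordinates $t^a$ transforms integrable solutions into integrable solutions. We may therefore work in \emph{null coordinates}, which are linear coordinates with $\eta^{aa}=0$ for all $a$. In Lorentzian signature two independent null covectors are never orthogonal, so that
\begin{equation}\label{eq:null}
\eta^{aa}=0,\qquad \eta^{ab}\neq0\quad\text{for }a\neq b.
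\end{equation}

We also fix an auxiliary complete invariant Riemannian metric $\langle\cdot,\cdot\rangle$ on $Q$. Any invariant metric that induces a complete metric on $Q/G$ will do. Let $r\colon Q\to(0,1]$ be an invariant function smaller than the injectivity radius, and put
\[
\kappa_q(w)=\exp_q\Big(w\big/\sqrt{1+|w|^2/r(q)^2}\Big),\qquad w\in T_qQ.
\]
Then $\kappa_q$ is a diffeomorphism from $T_qQ$ onto a neighbourhood of $q$ inside the unit ball about $q$, and $T_0\kappa_q=\mathrm{id}$. For $p=(p_1,\dots,p_k)\in(T_qQ)^k$ we write
\[
\hat\kappa(q,w,p)=\big(T_w\kappa_q(p_1),\dots,T_w\kappa_q(p_k)\big)\in T^1_kQ.
\]
If $\phi=\kappa_q\circ w$ for a $T_qQ$-valued function $w(t)$, then $\phi^{(1)}=\hat\kappa(q,w,dw)$, and \eqref{eq:EL} becomes
\begin{equation}\label{eq:wave}
\Box w=F(q,w,dw),\qquad \Box=\sum_{a,b}\eta^{ab}\partial_a\partial_b,
\end{equation}
with $F$ smooth and equivariant. The part of $F(q,w,p)$ that is quadratic in $p$ is $-\sum_{a,b}\eta^{ab}C(p_a,p_b)$, where $C$ is given by the Christoffel symbols of $g$. By \eqref{eq:null}, \emph{$F$ is affine in each $p_a$ separately}. Hence the endomorphism $F_a=\partial F/\partial p_a$ of $T_qQ$ does not depend on $p_a$.

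\subsection{Two technical tools}

Let $G$ act freely and properly on a manifold $\Sigma$ with an invariant metric. We will meet invariant conditions on a positive invariant function $\lambda$ which, at each point $c$, only involve $\lambda(c)$ and $d\lambda(c)$. Such a condition holds \emph{for small $\lambda$} if, for every compact $C\subset\Sigma$, there is an $\epsilon>0$ such that the condition is satisfied at each $c\in C$ where $\lambda(c)+|d\lambda(c)|<\epsilon$. Finitely many conditions of this type can be met on all of $\Sigma$ at once. It suffices to take $\lambda=\sum_i\epsilon_i\chi_i$, where $\{\chi_i\}$ is a locally finite partition of unity on $\Sigma/G$ with compact supports and the $\epsilon_i>0$ are small enough.

We use the following standard facts about semilinear symmetric hyperbolic systems with smooth coefficients and smooth data (see \cite[Chapters 2 and 6]{Rauch} or \cite[Chapter 16]{Taylor}). The Cauchy problem has a unique local smooth solution, disturbances travel with finite speed, and a solution extends smoothly for as long as it stays bounded. Parameters can be counted as space variables with respect to which no derivatives occur, so solutions depend smoothly on them. The same facts hold for \eqref{eq:wave}, written as a first-order system, with data on a spacelike hyperplane.

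\begin{lemma}\label{lem:hyperbolic}
Consider on $[\tau_0,\tau_1]\times\R^d$ the system
\[
\partial_\tau\mathbf U+\sum_jA_j(\theta)\,\partial_{\xi^j}\mathbf U=\mathbf R(\theta,\tau,\xi,\mathbf U),
\]
which depends smoothly on a parameter $\theta$. Assume that the $A_j$ are symmetric, that $\mathbf R(\theta,\tau,\xi,0)=0$, and that the data at $\tau_0$ are smooth in $(\theta,\xi)$ and vanish for $\xi$ outside a fixed compact set. Then the set of $\theta$ for which a smooth solution exists on $[\tau_0,\tau_1]$ is open. On this set the solution is unique, compactly supported in $\xi$, and smooth in $(\theta,\tau,\xi)$.
\end{lemma}

\begin{proof}
Only openness remains to be checked. Let $\mathbf U_0$ be the solution for $\theta_0$. For $\theta$ near $\theta_0$ all solutions are supported in a fixed compact set. Take $m>d/2$. The difference $\mathbf U-\mathbf U_0$ solves a symmetric system whose data and source are $O(|\theta-\theta_0|)$ in $H^m$, and whose nonlinear term is Lipschitz on bounded subsets of $H^m$. The energy inequality and Gronwall's lemma give $\|\mathbf U-\mathbf U_0\|_{H^m}\leq C|\theta-\theta_0|$ for as long as the left-hand side is at most $1$. For $\theta$ close to $\theta_0$ the solution thus stays bounded, and it extends up to $\tau_1$.
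\end{proof}

\section{Local fields along a transversal}\label{sec:seed}

The leaves of our foliation will be labelled by the points of a submanifold of codimension $k$. Choose invariant unit vector fields $e_a$ on $Q$, invariant functions $\psi_a$ and constants $\Lambda_a>0$. Define $\rho_a\colon TQ\to\R$ by
\[
\rho_a(u)=\Lambda_a\big(\langle e_a,u\rangle-\psi_a(q)\big),\qquad u\in T_qQ,
\]
and put
\[
\Sigma=\{c=(c_1,\dots,c_k)\in T^1_kQ\mid\rho_a(c_a)=0\text{ for all }a\}.
\]
This is an invariant affine subbundle of $T^1_kQ\to Q$. We write $q=q(c)$ for the base point of $c$, and $c_a=c_a^\perp+\psi_ae_a$ with $c_a^\perp\perp e_a$.

Let $\E$ be the space of equivariant maps $w\colon\Sigma\times\R^k\to TQ$ with $w(c,t)\in T_{q(c)}Q$. For $w\in\E$ we put $\phi_c(t)=\kappa_q(w(c,t))$. In \eqref{eq:wave} and in the expression $\hat\kappa(q,w,dw)$, the symbol $dw$ always stands for $(\partial_1w,\dots,\partial_kw)$.

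\begin{definition}
A \emph{seed} consists of a choice of $\Sigma$ and of a map $w\in\E$ that solves \eqref{eq:wave} near $\Sigma\times\{0\}$, such that $w(c,0)=0$, $\partial_aw(c,0)=c_a$, and the matrix
\[
M_{ab}(c)=\partial_b\big[\rho_a(\partial_a\phi_c)\big](0)
\]
is positive for every $c$. By this we mean that $\sum_{a,b}M_{ab}\xi^a\xi^b>0$ for $\xi\neq0$.
\end{definition}

The following condition describes the fields that we can include in a seed.

\begin{definition}\label{def:nondegenerate}
A solution $\phi$ of \eqref{eq:EL}, defined near $0$, is \emph{nondegenerate} if there are null coordinates in which each of the $k$ maps $t\mapsto[\partial_a\phi(t)]\in TQ/G$ is an immersion at $t=0$.
\end{definition}

\begin{remark}\label{rem:generic}
A solution is nondegenerate whenever its projection to $Q/G$ is an immersion at $0$. More generally, if $\dim G<n$ and $k\leq2n-\dim G$, the nondegenerate $2$-jets are open and dense among the $2$-jets that satisfy \eqref{eq:EL}.

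Indeed, over a point of $Q$ these jets are parametrized polynomially by the $v_a$ and by all second derivatives $S_{ab}$ except $S_{12}$. It therefore suffices to find one jet for which the map with $a=1$ is an immersion. Let $l=\min(n-\dim G,k-1)$. Choose $v_2,\dots,v_{l+1}$ with independent projections to $Q/G$, and let the other $v_b$ vanish. There are $k-l\leq n$ such indices $b$, none equal to $2$, and we choose the corresponding $S_{1b}$ to be independent.
\end{remark}

\begin{proposition}\label{prop:seed}
If {\rm(E)} holds, a seed exists. If $\phi$ is a nondegenerate solution and we use null coordinates as in Definition~\ref{def:nondegenerate}, the seed can be chosen so that $c_0=\phi^{(1)}(0)$ lies in $\Sigma$ and $\phi_{c_0}=\phi$ near $0$.
\end{proposition}

\begin{proof}
\textsc{Step 1 (The transversal):} Let $e$ be an invariant unit vector field. If no solution is prescribed, take $e_a=e$, $\psi_a=0$ and $\Lambda_a=1$.

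Otherwise, choose for each $a$ a covector $\theta_a$ on $TQ/G$ at $[\partial_a\phi(0)]$ whose pullback by $t\mapsto[\partial_a\phi(t)]$ is $dt^a$. After a small perturbation, each $\theta_a$ is nonzero on the fibre of $TQ/G\to Q/G$, and the matrix formed by the $k$ pullbacks is still positive. Write the restriction of $\theta_a$ to the fibre as $\Lambda_a\langle e_a,\cdot\rangle$, with $e_a$ a unit vector at $\phi(0)$. Extend $e_a$ to an invariant unit vector field, by rotating $e$ near the orbit of $\phi(0)$ if $n\geq2$, and by taking $\pm e$ if $n=1$. Finally, choose the $1$-jet of $\psi_a$ on $Q/G$ so that $\rho_a$ vanishes at $[\partial_a\phi(0)]$ and has differential $\theta_a$ there. Then $c_0\in\Sigma$, and the matrix $M$ of $\phi$ is positive.

\textsc{Step 2 (The second derivatives):} Let $S_{ab}=\partial_a\partial_bw(c,0)$. Then $M_{ab}=\Lambda_a\langle e_a,S_{ab}\rangle+M^0_{ab}(c)$, where $M^0$ does not depend on $S$. For each $c$, consider the symmetric $S$ with
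\[
\sum_{a,b}\eta^{ab}S_{ab}=F(q,0,c)\qquad\text{and}\qquad M\text{ positive}.
\]
They form an open convex subset of an affine space. This subset is not empty: by \eqref{eq:null} we may add a large positive multiple of $e_a$ to each $S_{aa}$ without changing the first condition. A partition of unity on $\Sigma/G$ gives a smooth equivariant choice $S(c)$. If $\phi$ is prescribed, we can let $S(c_0)$ be the Hessian of $\kappa_{\phi(0)}^{-1}\circ\phi$ at $0$.

\textsc{Step 3 (The fields):} Choose $w^0\in\E$ with
\[
w^0(c,t)=\sum_ac_at^a+\frac12\sum_{a,b}S_{ab}(c)t^at^b+O(|t|^3).
\]
If $\phi$ is prescribed, choose the remainder so that $w^0(c_0,\cdot)=\kappa_{\phi(0)}^{-1}\circ\phi$ near $0$. Solve \eqref{eq:wave} near $\Sigma\times\{0\}$, with the Cauchy data of $w^0$ on a spacelike hyperplane $\Pi$ through $0$. By uniqueness the solution is equivariant, and it represents $\phi$ at $c_0$. It has the same $2$-jet as $w^0$ at $t=0$, since the only second derivative not fixed by the data is fixed by the equation. Multiplication by an invariant cut-off function gives the required $w\in\E$.
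\end{proof}

\section{Boxes and thin layers}\label{sec:boxes}

From now on we fix a seed. The $2k$ faces of a coordinate box in $\R^k$ are labelled by $f=(a,\pm)$. In a formula that contains $f$, the index $a$ and the sign $\pm$ are those of $f$.

\subsection{Box families}

\begin{definition}
A \emph{box family} $(\alpha,w,\beta)$ consists of the following data.
\begin{enumerate}[label=(\roman*)]
\item Invariant functions $\alpha_f\colon\Sigma\to(0,1)$. They define
\[
x_f(c,t)=\pm t^a-\alpha_f(c),\qquad K=\{(c,t)\mid x_f(c,t)\leq0\text{ for all }f\}.
\]
\item A map $w\in\E$ that solves \eqref{eq:wave} on a neighbourhood of $K$ and satisfies $|w|<1$ on $K$.
\item Maps $\beta_f\in\E$, with $\beta_f$ independent of $t^a$, that satisfy on $\{x_f=0\}$ the transport equation
\begin{equation}\label{eq:transport}
2\sum_b\eta^{ab}\partial_b\beta_f=F_a(q,w,dw)\,\beta_f.
\end{equation}
\end{enumerate}
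\end{definition}

Equation \eqref{eq:transport} is a linear ordinary differential equation along null lines. Since $\eta^{aa}=0$, these lines lie in the hyperplanes on which $t^a$ is constant.

We will see that a very thin wave along the face $f$ replaces $\partial_aw$ by $\partial_aw+r\beta_f$, with $r\geq0$. Dividing by $1+r$ gives a convex combination of $\partial_aw$ and $\beta_f$, which also makes sense for $r=\infty$. For constants $\sigma=(\sigma_f)\in[0,1]^{2k}$ we therefore define
\[
p^\sigma_a=\partial_aw+\sum_{f=(a,\pm)}\sigma_f(\beta_f-\partial_aw),\qquad
\Psi_\sigma=\hat\kappa(q,w,p^\sigma)\colon\Sigma\times\R^k\to T^1_kQ.
\]
In particular $\Psi_0(c,t)=\phi_c^{(1)}(t)$. Let $B_f$ be the vertical vector at $\Psi_\sigma(c,t)$ obtained by varying $p^\sigma_a$ in the direction $\beta_f(c,t)$.

\begin{definition}
A \emph{relation} at $(c,t)\in K$ is a triple $(\sigma,\zeta,m)$, with $\sigma\in[0,1]^{2k}$, $\zeta\in T_{(c,t)}(\Sigma\times\R^k)$ and $m\in\R^{2k}$, such that
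\begin{equation}\label{eq:R1}
T\Psi_\sigma(\zeta)+\sum_fm_fB_f=0
\end{equation}
and, for every face $f$,
\begin{equation}\label{eq:R2}
x_f\sigma_f=x_fm_f=0,\qquad\sigma_f\,dx_f(\zeta)=0,\qquad m_f\,dx_f(\zeta)\geq0.
\end{equation}
The box family is \emph{transverse} if every relation has $\zeta=0$ and $m=0$.
\end{definition}

Taking $\sigma=0$ and $m=0$, we see that for a transverse family $T\Psi_0$ is invertible at each point of $K$. The other relations test the same property after infinitely thin layers have been attached to the faces. Note that the conditions \eqref{eq:R2} are closed, and that relations can be rescaled in $(\zeta,m)$. Since opposite faces are disjoint, $(\sigma_f,m_f)$ is nonzero for at most one of the two faces $(a,\pm)$.

To measure the growth of the derivatives we put
\[
\beta_f^0(c)=c_a^\perp\pm e_a,\qquad\vartheta_f=\beta^0_f/|\beta_f^0|,\qquad\gamma_f(c,t)=\langle\vartheta_f(c),\partial_aw(c,t)-c_a\rangle.
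\]

\begin{lemma}\label{lem:start}
There is a transverse box family, whose map $w$ is that of the seed, such that $\gamma_f>-1$ and $\langle\vartheta_f,\beta_f\rangle>1/2$ on $K$ for all $f$.
\end{lemma}

\begin{proof}
Null lines cross the spacelike hyperplane $\Pi$. Let $\tilde\beta_f\in\E$ be the solution of \eqref{eq:transport} on all of $\Sigma\times\R^k$ that equals $\beta_f^0(c)$ on $\Pi$. Take $\alpha_f=\lambda$ for all $f$, and let $\beta_f$ be the value of $\tilde\beta_f$ at $t^a=\pm\lambda(c)$. For small $\lambda$ this is a box family. The two inequalities hold as well, because $\gamma_f(c,0)=0$ and $|\beta^0_f|\geq1$.

Suppose that transversality does not hold for small $\lambda$. Then there is a sequence of relations with $|\zeta|+|m|=1$, at points whose component $c$ stays in a compact set, and with $\lambda(c)\to0$ and $d\lambda(c)\to0$. After passing to a subsequence, we may assume that everything converges. We may also select for each $a$ one face $f=(a,\pm)$ such that $\sigma$ and $m$ vanish on the opposite face. In the limit we find $\zeta=(\dot c,\dot t)$ and $m$, not both zero, that satisfy \eqref{eq:R1} at a point $(c,0)$, with
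\[
\sigma_f\,\dot t^a=0,\qquad\pm m_f\,\dot t^a\geq0.
\]
Here $\beta_f=\beta_f^0$ along $\Sigma\times\{0\}$.

If $\sigma_f=0$, apply $d\rho_a$ to the $a$-th component of \eqref{eq:R1}. Since $\rho_a(\partial_a\phi_c)$ vanishes on $\Sigma\times\{0\}$, we get $(M\dot t)_a\pm\Lambda_am_f=0$, and hence $\dot t^a(M\dot t)_a\leq0$. If $\sigma_f>0$, this inequality holds because $\dot t^a=0$. Summing over $a$ and using that $M$ is positive, we obtain $\dot t=0$.

The projection of \eqref{eq:R1} to $Q$ now says that $\dot c$ is vertical. Its components $\dot c_a$ are therefore orthogonal to $e_a$. The $a$-th component of $\Psi_\sigma(c,0)$ is $(1-\sigma_f)c_a+\sigma_f(c_a^\perp\pm e_a)$, so that \eqref{eq:R1} reads
\[
\dot c_a+m_f(c_a^\perp\pm e_a)=0.
\]
Pairing with $e_a$ gives $m_f=0$, and then $\dot c_a=0$. This is a contradiction.
\end{proof}

\subsection{A wave on a thin layer}

Fix once and for all a smooth function $h\colon\R\to\R$, supported in $[0,3]$, with $h''>0$ on $(0,1]$ and $h'(1)=1$. In particular $h'(0)=0$ and $0\leq h'\leq1$ on $[0,1]$.

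Let $(\alpha,w,\beta)$ be a box family, and consider the face $f_0=(1,+)$. We write
\[
x=x_{f_0},\qquad\hat t=(t^2,\dots,t^k),\qquad\beta_*(c,\hat t)=\beta_{f_0}(c,t).
\]
In the next lemma $\lambda$ is a real parameter.

\begin{lemma}\label{lem:wave}
There are an invariant neighbourhood $\mathcal U$ of $\{0\}\times\Sigma$ in $\R\times\Sigma$ and a smooth equivariant map $W(\lambda,c,s,\hat t)\in T_{q(c)}Q$, defined on $\mathcal U\times\R\times\R^{k-1}$ and zero for $s\leq0$, with the following properties for $(s,\hat t)$ in a fixed neighbourhood of $D=[0,1]\times[-1,1]^{k-1}$.
\begin{enumerate}[label=\rm(\roman*)]
\item $W=h(s)\beta_*(c,\hat t)+\lambda^2U$, with $U$ smooth and zero for $s\leq0$.
\item For $\lambda\neq0$, the function $w^\lambda=w+\lambda^2W(\lambda,c,x/\lambda^2,\hat t)$ satisfies, at $x=\lambda^2s$,
\[
\Box w^\lambda-F(q,w^\lambda,dw^\lambda)=\Box w-F(q,w,dw).
\]
\end{enumerate}
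\end{lemma}

\begin{proof}
\textsc{Step 1 (The equation):} Since $dt^1$ is null, we can complete $x$ to affine coordinates $(x,y,z)$ on $\R^k$, with $z\in\R^{k-2}$, in which
\[
\Box=2\partial_x\partial_y-\Delta_z,\qquad\partial_y=\sum_b\eta^{1b}\partial_b.
\]
We take their linear part independent of $c$, and their origin at $x=0$, $\hat t=0$. For $k=2$ there is no variable $z$. Put $x=\lambda^2s$ and regard $W$ as a function of $(s,y,z)$. Then (ii) is the equation
\begin{equation}\label{eq:W}
2\partial_s\partial_yW-\lambda^2\Delta_zW=R,
\end{equation}
where, with $P=\partial_sW$, $Y=\partial_yW$ and $Z=\lambda\nabla_zW$,
\[
R=F\big(q,\,w+\lambda^2W,\,dw+P\,dx+\lambda^2Y\,dy+\lambda Z\cdot dz\big)-F(q,w,dw).
\]
Here $w$ and $dw$ are evaluated at $(\lambda^2s,y,z)$. Thus $R$ is smooth in all its arguments, also at $\lambda=0$, and it vanishes when $\mathbf U=(W,P,Y,Z)$ does.

Because $F$ is affine in $p_1$, for $\lambda=0$ we have $R=F_1(q,w,dw)P$, with the coefficient taken at $x=0$. By \eqref{eq:transport}, the function
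\[
W_0=h(s)\chi(z)\beta_*
\]
solves \eqref{eq:W} for $\lambda=0$. Here $\beta_*$ is expressed in the coordinates $(y,z)$ of $\{x=0\}$, and $\chi$ is any compactly supported function.

\textsc{Step 2 (Existence):} Consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
(\partial_s+\partial_y)W&=P+Y, & 2\partial_yP-\lambda\operatorname{div}_zZ&=R,\\
(\partial_s+\partial_y)Z-\lambda\nabla_z(P+Y)&=0, & 2\partial_sY-\lambda\operatorname{div}_zZ&=R.
\end{aligned}
\end{equation}
It is symmetric. The coefficients of $\partial_s\mathbf U$ and $\partial_y\mathbf U$ are $A^s=\operatorname{diag}(1,0,2,1)$ and $A^y=\operatorname{diag}(1,2,0,1)$. Their sum is twice the identity, so \eqref{eq:system} is of the type considered in Lemma~\ref{lem:hyperbolic}, with time $\tau=s+y$ and parameter $(\lambda,c)$.

Fix $T>0$ and prescribe at $\tau=-T$ the data $(W_0,\partial_sW_0,\partial_yW_0,\lambda\nabla_zW_0)$, which have compact support. For $\lambda=0$ the same formula gives a solution on $[-T,T]$. By Lemma~\ref{lem:hyperbolic} there is a solution on $[-T,T]$ for all $(\lambda,c)$ in a neighbourhood $\mathcal U$ of $\{0\}\times\Sigma$, and it is smooth in all variables. By uniqueness it is equivariant. We take $\mathcal U$ invariant, symmetric in $\lambda$, and contained in $\{|\lambda|<1\}$.

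The right column of \eqref{eq:system} gives $\partial_yP=\partial_sY$. It follows that $\partial_s+\partial_y$ annihilates $P-\partial_sW$ and $Z-\lambda\nabla_zW$. Both vanish at $\tau=-T$, by the choice of the data and the first equation. Hence $P=\partial_sW$, $Y=\partial_yW$ and $Z=\lambda\nabla_zW$ everywhere, and $W$ solves \eqref{eq:W}.

\textsc{Step 3 (Support and expansion):} Pair \eqref{eq:system} with $\mathbf U$ and integrate over $\{s\leq0,\ -T\leq\tau\leq\tau'\}$. The data vanish on $\{s\leq0\}$. The boundary term at $s=0$ is a positive multiple of the integral of $\langle A^s\mathbf U,\mathbf U\rangle\geq0$, and can be dropped. The right-hand side of the system is bounded by a constant times $|\mathbf U|$. Gronwall's lemma then gives $\mathbf U=0$ for $s\leq0$.

The substitution $(\lambda,Z)\mapsto(-\lambda,-Z)$ preserves the system and the data. So $W$ is even in $\lambda$, and $(W-W_0)/\lambda^2$ is smooth. The change from $(s,y,z)$ to $(s,\hat t)$ is linear and depends smoothly on $\lambda^2$. This gives (i) wherever $\chi=1$. Finally, choose $T$ and $\chi$ so that $|\tau|<T$ and $\chi=1$ for $|\lambda|<1$ and for $(s,\hat t)$ in a bounded open neighbourhood of $D$. Multiply $W$ by a function of $(s,\hat t)$ that is supported in this neighbourhood and equals $1$ near $D$.
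\end{proof}

\subsection{Moving a face}

\begin{proposition}\label{prop:move}
Let $(\alpha,w,\beta)$ be a transverse box family and let $f_0=(a_0,\pm)$ be a face. For small $\lambda$ there is a transverse box family $(\alpha',w',\beta')$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\alpha'_{f_0}=\alpha_{f_0}+\lambda^2$, and $\alpha'_f=\alpha_f$ for $f\neq f_0$.
\item On $\{x_{f_0}\leq0\}$ we have $w'=w$, and $\beta'_f=\beta_f$ for $f\neq f_0$.
\item Let $(c,t)\in K'$ satisfy $x_{f_0}=\lambda^2s$ with $0\leq s\leq1$. Let $(c,\bar t)$ be the point of $\{x_{f_0}=0\}$ that differs from it only in the coordinate $t^{a_0}$. Then, for all $a$ and all $f$,
\begin{align*}
\partial_aw'(c,t)&=\partial_aw(c,\bar t)+\delta_{aa_0}h'(s)\beta_{f_0}(c,\bar t)+o(1),\\
\beta'_f(c,t)&=\beta_f(c,\bar t)+o(1),
\end{align*}
as $\lambda(c)\to0$, uniformly for $c$ in compact sets.
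\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $f_0=(1,+)$. Indeed, we can permute the coordinates, and the reflection $t^1\mapsto-t^1$ only exchanges two faces and changes the signs of $v_1$ and of $\beta_{(1,\pm)}$. The \emph{layer} is the part of $K'$ where $0\leq s\leq1$, with $s=x/\lambda^2$.

\textsc{Step 1 (The new family):} Let $w'$ be the function $w^\lambda$ of Lemma~\ref{lem:wave}, with $\lambda=\lambda(c)$. For small $\lambda$ we have $\alpha'_{f_0}<1$ and $|w'|<1$ on $K'$, and the layer lies in the open set where $w$ solves \eqref{eq:wave}. So $w'$ solves \eqref{eq:wave} near $K'$.

Call a function a \emph{remainder} if, on the layer, it has the form $\lambda^2u(\lambda,c,s,\hat t)$, with $u$ smooth up to $\lambda=0$ and zero for $s\leq0$. By Lemma~\ref{lem:wave}, the functions
\begin{equation}\label{eq:remainders}
w'-w,\qquad\partial_bw'-\partial_bw\quad(b\geq2),\qquad\partial_1w'-\partial_1w-h'(s)\beta_*
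\end{equation}
are remainders.

For $f=(1,-)$ put $\beta'_f=\beta_f$. For $f=(a,\pm)$ with $a\geq2$, the null lines of \eqref{eq:transport} cross $\{x=0\}$, because $\eta^{a1}\neq0$. Let $\beta'_f$ solve \eqref{eq:transport} for $w'$, with $\beta'_f=\beta_f$ on $\{x=0\}$. Then $\beta'_f=\beta_f$ for $x\leq0$. With $s$ as the parameter along the lines, both $\beta_f$ and $\beta_f'$ solve linear equations whose coefficients are $\lambda^2$ times smooth functions of $(\lambda,c,s,\hat t)$. Hence $\beta'_f-\beta_f$ is a remainder.

Finally, let $\beta'_*=\beta'_{f_0}$ solve \eqref{eq:transport} for $w'$ on the hyperplane $\{s=1\}$, with $\beta'_*=\beta_*$ at $t^2=0$. This is possible because $\eta^{12}\neq0$. The coefficient of this equation is a smooth function of $(\lambda,c,\hat t)$. Since $F_1$ does not depend on $p_1$, for $\lambda=0$ it equals the coefficient of the equation for $\beta_*$. Hence $\beta'_*$ is a smooth function of $(\lambda,c,\hat t)$ that equals $\beta_*$ for $\lambda=0$. We have obtained a box family that satisfies (i)--(iii).

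\textsc{Step 2 (A sequence of relations):} At a point of $K$, a relation of the new family has $\sigma_{f_0}=m_{f_0}=0$. By (ii) it is also a relation of the old family, and so $\zeta=0$ and $m=0$.

Suppose that transversality in the layer does not hold for small $\lambda$. Then there is a sequence of relations with $(\zeta,m)\neq0$, at points of the layer with $c$ in a compact set, and with $\lambda(c)\to0$ and $d\lambda(c)\to0$. We omit the index of the sequence. Let $(\dot c,\dot s,\dot{\hat t})$ be the components of $\zeta$ in the coordinates $(c,s,\hat t)$, and write $\sigma_*=\sigma_{f_0}$, $m_*=m_{f_0}$.

We have $x'_{f_0}=\lambda^2(s-1)$. So \eqref{eq:R2} says that $\sigma_*=m_*=0$ unless $s=1$, and that $\sigma_*\dot s=0$ and $m_*\dot s\geq0$. Consequently the number $\mu=h''(s)\dot s+m_*$ satisfies
\begin{equation}\label{eq:mu}
\mu\dot s\geq0,\qquad|\mu|=h''(s)|\dot s|+|m_*|.
\end{equation}
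We can thus normalize the relations by
\begin{equation}\label{eq:normalize}
|\dot c|+|\dot{\hat t}|+\lambda^2|\dot s|+|\mu|+\sum_{f\neq f_0}|m_f|=1.
\end{equation}
Pass to a subsequence along which the points $(c,s,\hat t)$, the numbers $\sigma_f$, and the quantities $\dot c$, $\dot{\hat t}$, $\lambda^2\dot s$, $\mu$ and $m_f$ $(f\neq f_0)$ all converge. Let $s_\infty$ be the limit of $s$. The points converge to a point of $K$ with $x=0$. Since
\[
dx(\zeta)=\lambda^2\dot s+2s\lambda\,d\lambda(\dot c),
\]
the vectors $\zeta$ converge in $T(\Sigma\times\R^k)$ to a vector $\bar\zeta$ with $dx(\bar\zeta)=\lim\lambda^2\dot s$. If $s_\infty>0$, then $h''(s_\infty)>0$, and $\dot s$ is bounded by \eqref{eq:mu} and \eqref{eq:normalize}. Therefore
\begin{equation}\label{eq:dichotomy}
s_\infty=0\qquad\text{or}\qquad dx(\bar\zeta)=0.
\end{equation}

\textsc{Step 3 (The limit):} We work in a local trivialization of $TQ$. The derivative of a remainder $\lambda^2u$ along $\zeta$ is $\lambda^2\dot s\,\partial_su+o(1)$. This tends to zero by \eqref{eq:dichotomy}, because $\partial_su$ vanishes at $s=0$. The derivative of $\beta'_*-\beta_*$ along $\zeta$ also tends to zero, because $\lambda$ and $d\lambda$ do. When we pass to the limit in \eqref{eq:R1}, we may therefore ignore all these differences.

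What remains differs from the expression for the old family only in the first slot of $p^\sigma$. By \eqref{eq:remainders}, this slot contains
\[
(1-\sigma_*)\,\partial_1w+\big((1-\sigma_*)h'(s)+\sigma_*\big)\beta_*.
\]
The variation of this slot in \eqref{eq:R1} is its derivative along $\zeta$, plus $m_*\beta_*$. Since $\sigma_*\dot s=0$, the variation equals
\[
(1-\sigma_*)\,d(\partial_1w)(\zeta)+\big((1-\sigma_*)h'(s)+\sigma_*\big)d\beta_*(\zeta)+\mu\beta_*.
\]
Now let $\sigma_f$, $m_f$ and $\mu$ denote the limits, and put
\[
\nu=1+(1-\sigma_*)h'(s_\infty),\qquad\bar\sigma_{f_0}=1-\frac{1-\sigma_*}{\nu},\qquad\bar m_{f_0}=\frac{\mu}{\nu}.
\]
For $f\neq f_0$ put $\bar\sigma_f=\sigma_f$ and $\bar m_f=m_f$. Then $\nu\geq1$ and $\bar\sigma_{f_0}\in[0,1]$. The limits of the first slot and of its variation are $\nu$ times the corresponding expressions for the old family and the triple $(\bar\sigma,\bar\zeta,\bar m)$. Multiplication of the first slot by the constant $1/\nu$ commutes with $\hat\kappa$ and is a diffeomorphism of $T^1_kQ$. Hence $(\bar\sigma,\bar\zeta,\bar m)$ satisfies \eqref{eq:R1} for the old family.

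It also satisfies \eqref{eq:R2}. For $f\neq f_0$ the function $x_f$ has not changed, and the conditions are closed. For $f_0$, the limit point has $x=0$, and $\bar m_{f_0}\,dx(\bar\zeta)\geq0$ by \eqref{eq:mu}. If $s_\infty=0$, then $\sigma_*=0$ and $h'(s_\infty)=0$, so that $\bar\sigma_{f_0}=0$. Otherwise $dx(\bar\zeta)=0$, by \eqref{eq:dichotomy}.

We have found a relation of the old family, and $(\bar\zeta,\bar m)\neq0$ by \eqref{eq:normalize}. This contradicts its transversality.
\end{proof}

\section{Global integrable solutions}\label{sec:global}

\subsection{The existence theorem}

We are now ready for the main result.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and let $L\colon T^1_kQ\to\R$ be a relativistic Lagrangian, invariant under a free and proper action of a Lie group $G$ on $Q$. Assume that {\rm(E)} holds, as is always the case if $\dim G\geq1$. Then \eqref{eq:kEL} has a $G$-invariant integrable solution $\Ga$ defined on all of $T^1_kQ$. The vector fields $\Gamma_1,\dots,\Gamma_k$ are linearly independent at every point. Their maximal integral sections are closed embeddings of open boxes, and they foliate $T^1_kQ$.

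If $\phi$ is a nondegenerate solution of \eqref{eq:EL}, then $\Ga$ can be chosen so that $\phi^{(1)}$ is an integral section of $\Ga$ near $0$.
\end{theorem}

\begin{proof}
\textsc{Step 1 (The iteration):} Take a seed from Proposition~\ref{prop:seed}, containing $\phi$ if $\phi$ is given. Start with the box family of Lemma~\ref{lem:start}, and apply Proposition~\ref{prop:move} to the $2k$ faces in cyclic order, infinitely often. Let $K^0\subset K^1\subset\cdots$ be the resulting sets. Put $\alpha_f^{[0]}=0$, and for $i\geq1$ let $\alpha_f^{[i]}$ be the function $\alpha_f$ after the face $f$ has been moved $i$ times. We claim that the functions $\lambda$ can be chosen so that, at every stage and for every $f$:
\begin{enumerate}
\item[(G1)] $\langle\vartheta_f,\beta_f\rangle>1/2$ on $K\cap\{x_f=0\}$;
\item[(G2)] $\gamma_f>i/2-1$ on $K\cap\{\pm t^a\geq\alpha_f^{[i]}\}$, for each $i\geq0$ up to the number of times that $f$ has been moved.
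\end{enumerate}
These hold initially, by Lemma~\ref{lem:start}. Suppose that they hold at some stage, and that we move the face $f_0=(a_0,\pm)$, which has been moved $i$ times so far. By Proposition~\ref{prop:move}(ii), only the layer needs to be examined.

The conditions for the face opposite to $f_0$ do not concern the layer. For a face with $a\neq a_0$, the points $t$ and $\bar t$ of Proposition~\ref{prop:move}(iii) have the same coordinate $t^a$. The inequalities at $\bar t$ are strict, and they hold on sets that are compact over compact subsets of $\Sigma$. They therefore persist at $t$ for small $\lambda$. The same argument gives (G1) for $f_0$. Finally,
\[
\gamma'_{f_0}(c,t)=\gamma_{f_0}(c,\bar t)+h'(s)\langle\vartheta_{f_0},\beta_{f_0}(c,\bar t)\rangle+o(1).
\]
For small $\lambda$ this exceeds $i/2-1$ on the layer, and it exceeds $(i+1)/2-1$ at $s=1$. This proves the claim.

\textsc{Step 2 (The limit family):} Put $\Omega=\bigcup_jK^j$. Since $K^j$ lies in the interior of $K^{j+2k}$, the set $\Omega$ is open. Its fibres over $\Sigma$ are open boxes that contain $0$. After stage $j$ the map $w$ no longer changes on $K^j$. We obtain a smooth equivariant solution $w$ of \eqref{eq:wave} on $\Omega$, with $|w|<1$, which agrees with the seed near $\Sigma\times\{0\}$. Define
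\[
\Phi\colon\Omega\to T^1_kQ,\qquad\Phi(c,t)=\phi_c^{(1)}(t).
\]
The two manifolds have the same dimension. Every family in the sequence is transverse, so $\Phi$ is a local diffeomorphism.

\textsc{Step 3 (Properness):} Let $\Phi(c,t)$ range in a compact set. The distance from $q(c)$ to $\phi_c(t)$ is at most $1$, and the auxiliary metric is complete. So $q(c)$ stays in a compact set. Since $|w|<1$, the maps $T_w\kappa_q$ have uniformly bounded inverses, and the norms $|\partial_aw(c,t)|$ are bounded.

Let $f=(a,\pm)$ and $i\geq0$ be such that $\pm t^a\geq\alpha_f^{[i]}(c)$. We have
\[
\langle\vartheta_f,c_a\rangle=\frac{|c_a^\perp|^2\pm\psi_a}{\sqrt{1+|c_a^\perp|^2}}\geq|c_a^\perp|-1-|\psi_a|.
\]
Together with (G2), this gives
\[
|\partial_aw(c,t)|\geq|c_a^\perp|+\frac i2-2-|\psi_a(q)|.
\]
For each $a$, one of the two faces satisfies the assumption with $i=0$. Hence all $|c_a^\perp|$ are bounded, and $c$ stays in a compact set $C\subset\Sigma$. The same inequality gives a uniform $i_0$ such that $\pm t^a<\alpha_f^{[i_0]}(c)$ for every $f$. So $(c,t)$ lies in the part of $K^{2ki_0}$ over $C$, which is compact. Thus $\Phi$ is proper.

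\textsc{Step 4 (Conclusion):} A proper local diffeomorphism between connected manifolds is a covering map. The set $\Omega$ deformation retracts onto $\Sigma\times\{0\}$, and there $\Phi(c,0)=c$. The inclusion of the affine subbundle $\Sigma$ in $T^1_kQ$ is a homotopy equivalence. Hence $\Phi$ induces an isomorphism of fundamental groups, and the covering has one sheet.

So $\Phi$ is an equivariant diffeomorphism, and Lemma~\ref{lem:family} provides $\Ga$. Up to translations in $t$, its maximal integral sections are the maps $\Phi(c,\cdot)$. The one with $c=c_0$ equals $\phi^{(1)}$ near $0$.
\end{proof}

\begin{remark}
Since $L$ is hyperregular, the Legendre transformation carries $\Ga$ to an invariant integrable solution of the $k$-symplectic Hamilton equations on all of $(T^1_k)^*Q$. The vector fields $\partial_a+\Gamma_a$ on $\R^k\times T^1_kQ$ give a global integrable solution in the $k$-cosymplectic and multisymplectic formalisms; see \cite{RRSV} for this correspondence.
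\end{remark}

\begin{remark}
The construction of $\Phi$ used only that the field equations have the form \eqref{eq:wave}, with $F$ equivariant and affine in each $p_a$ in null coordinates. It thus applies without change if the $dA^a$ in \eqref{eq:EL} are replaced by arbitrary invariant $2$-forms, such as the magnetic terms of Routh reduction \cite{CDGM}.
\end{remark}

\subsection{Reduction and reconstruction}

Theorem~\ref{thm:main} supplies the invariant $k$-vector field from which the reduction and reconstruction of \cite{BMS} and \cite[\S 3.3]{CDGM} start.

\begin{corollary}
Let $L$ be a relativistic Lagrangian, invariant under a free and proper action of a Lie group $G$ with $\dim G\geq1$. Then \eqref{eq:kEL} has a global invariant solution $\Ga$ whose reduction $\overline\Ga$ to $(T^1_kQ)/G$ is integrable. Every maximal integral section of $\overline\Ga$ lifts to a maximal integral section of $\Ga$, and the lift is unique up to the action of $G$.
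\end{corollary}

\begin{proof}
The map $\Phi$ descends to a diffeomorphism from $\Omega/G\subset(\Sigma/G)\times\R^k$ onto $(T^1_kQ)/G$, which sends $\partial_a$ to $\overline\Gamma_a$. The section labelled by $[c]$ lifts to the sections $\Phi(g\cdot c,\cdot)$, $g\in G$.
\end{proof}

In the language of \cite[Proposition 1]{CDGM}, all reconstruction connections of $\Ga$ are flat. The first component of $\Phi^{-1}$ is an equivariant submersion $T^1_kQ\to\Sigma$, and it is a complete first integral of $\Ga$. We do not claim that the momentum map is a first integral. That additional property, which the Routh reduction theorem of \cite{CDGM} requires on a level set, is a restriction on the fields themselves.

\section{Examples}\label{sec:examples}

\subsection{Scalar fields}

For $Q=\R^n$ and trivial $G$, condition (E) holds. So every nonlinear Klein-Gordon system $\Box\phi=-\operatorname{grad}V(\phi)$ has a global integrable solution of \eqref{eq:kEL}. By Remark~\ref{rem:generic}, if $k\leq2n$, every field with a generic $2$-jet is locally an integral section of one. This covers the sine-Gordon equation ($k=2$, $n=1$) and the complex scalar field with quartic interaction in four dimensions ($k=4$, $n=2$). For the latter, rotations act freely on $\R^2\setminus\{0\}$, and over that set there is also a rotation-invariant integrable solution.

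One cannot ask in Theorem~\ref{thm:main} that the integral sections be defined on all of $\R^k$. The potential $V=-q-q^3/3$ on $\R$ leads to
\[
\Box\phi=1+\phi^2,
\]
and the test function method \cite{MP} shows that this equation has no solution on $\R^k$. Indeed, let $\chi_0\geq0$ be a nonzero bump function and put $\chi(t)=\chi_0(t/\varrho)^4$. A solution would satisfy
\[
\int(1+\phi^2)\chi=\int\phi\,\Box\chi\leq\int\phi^2\chi+\frac14\int_{\{\chi>0\}}\frac{(\Box\chi)^2}{\chi}.
\]
This gives $\varrho^k\leq C\varrho^{k-4}$, which is false for large $\varrho$.

\subsection{Wave maps}

Take $A^a=0$ and $V=0$ in \eqref{eq:L}. An obvious solution of \eqref{eq:kEL} is the one in which $\Gamma_a$ is the horizontal lift of $v_a$ for the Levi-Civita connection. Its Euclidean counterpart is used in \cite[\S 6.3]{CDGM}. The brackets $[\Gamma_a,\Gamma_b]$ are given by the curvature of $g$, so this solution is integrable only for flat targets. Theorem~\ref{thm:main} provides a different, integrable, solution for every target that is noncompact or has zero Euler characteristic. For a Lie group with a left-invariant metric, that solution can be taken left-invariant.

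For $k=2$ the hypothesis of the theorem cannot be weakened.

\begin{proposition}\label{prop:euler}
Let $k=2$ and let $L$ be a $G$-invariant relativistic Lagrangian with $V=0$. Then \eqref{eq:kEL} has a global invariant integrable solution with everywhere independent components if and only if {\rm(E)} holds.
\end{proposition}

\begin{proof}
One implication is Theorem~\ref{thm:main}. Conversely, let $\Ga$ be such a solution, written in null coordinates. By \eqref{eq:sopde}, $\Gamma_a$ is vertical along the zero section. Its components $S_{a1}$ and $S_{a2}$ there are invariant vector fields on $Q$. Integrability gives $S_{12}=S_{21}$, and \eqref{eq:EL} gives $2\eta^{12}S_{12}=0$. Since $\Gamma_1$ does not vanish, neither does $S_{11}$.
\end{proof}

For example, the phase space of wave maps $\R^{1+1}\to S^2$ cannot be foliated by fields, although it can once a single fibre of $T^1_2S^2\to S^2$ is removed. We do not know whether (E) is needed for $k\geq3$.

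\subsection{Harmonic maps}

If $\eta^{ab}=\delta^{ab}$, the Lagrangian \eqref{eq:L} describes harmonic maps, possibly with potential and magnetic terms. Equation \eqref{eq:wave} still holds, with $\Box$ replaced by the Laplacian. There are no null hyperplanes, and the method of Section~\ref{sec:boxes} is not available. A rescaling argument gives the following weaker statement, for which (E) is not needed.

\begin{proposition}\label{prop:harmonic}
Let $k\geq2$ and let $L$ be of the form \eqref{eq:L} with $\eta^{ab}=\delta^{ab}$, invariant under a free and proper action of $G$. Every compact set $C\subset T^1_kQ$ has an invariant open neighbourhood on which \eqref{eq:kEL} has an invariant integrable solution.
\end{proposition}

\begin{proof}
We first choose invariant vector fields $S_{ab}=S_{ba}$ on $Q$, with $\sum_aS_{aa}=0$, such that at each point the map $\xi\mapsto S\xi=(\sum_bS_{ab}\xi^b)_a$ is injective on $\R^k$. If $n=1$, condition (E) holds automatically, and we take $S=\operatorname{diag}(1,\dots,1,1-k)\,e$. Let $n\geq2$. For a fixed $\xi\neq0$, the equation $S\xi=0$ imposes $kn$ independent conditions. The non-injective $S$ thus form a semialgebraic set of codimension at least $kn-(k-1)>n$, and a generic section over $Q/G$ avoids it.

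Let $\Sigma\subset T^1_kQ$ be the orthogonal complement of the image of $S$. Then $\Phi_0(c,\tau)=c+S\tau$ is an equivariant diffeomorphism $\Sigma\times\R^k\to T^1_kQ$. Choose an invariant open set $\Sigma'\subset\Sigma$, relatively compact modulo $G$, and an open ball $B$ about $0$, such that $C\subset\Phi_0(\Sigma'\times\frac12B)$. Consider the Dirichlet problem
\[
\Delta u=\epsilon F(q,\epsilon u,du)\ \text{ in }B,\qquad
u=\sum_ac_a\tau^a+\frac12\sum_{a,b}S_{ab}\tau^a\tau^b\ \text{ on }\partial B.
\]
For $\epsilon=0$ it is solved by the polynomial on the right, and its linearization is the Laplacian. The implicit function theorem in $C^{2,1/2}(\overline B)$ gives a solution for small $\epsilon$ and for $c$ near the closure of $\Sigma'$. This solution depends smoothly and equivariantly on $(\epsilon,c)$, and it is smooth in $B$ by elliptic regularity.

The function $w(t)=\epsilon u(t/\epsilon)$ solves the field equations. Its prolongation, as a function of $(c,\tau)$ with $\tau=t/\epsilon$, is $\Phi_\epsilon=\hat\kappa(q,\epsilon u,du)$. As $\epsilon\to0$, these equivariant maps converge to $\Phi_0$ in $C^1$, uniformly modulo $G$ near the closure of $\Sigma'\times\frac12B$. For small $\epsilon>0$ the map $\Phi_\epsilon$ is therefore an open embedding of $\Sigma'\times\frac12B$, and its image contains $C$. Lemma~\ref{lem:family} completes the proof.
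\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} D.~Alterman and J.~Rauch. Nonlinear geometric optics for short pulses. \emph{J. Differential Equations} 178 (2002), 437--465.

\bibitem{BMS} L.~B\'ua, T.~Mestdag and M.~Salgado. Symmetry reduction, integrability and reconstruction in $k$-symplectic field theory. \emph{J. Geom. Mech.} 7 (2015), 395--429.

\bibitem{CDGM} S.~Capriotti, V.~D\'iaz, E.~Garc\'ia-Tora\~no Andr\'es and T.~Mestdag. Cotangent bundle reduction and Routh reduction for polysymplectic manifolds. arXiv:2205.00309 (2022).

\bibitem{CPS} R.~W.~Cottle, J.-S.~Pang and R.~E.~Stone. \emph{The Linear Complementarity Problem}. Academic Press, 1992.

\bibitem{LMMMR} M.~de Le\'on, J.~Mar\'in-Solano, J.~C.~Marrero, M.~C.~Mu\~noz-Lecanda and N.~Rom\'an-Roy. Pre-multisymplectic constraint algorithm for field theories. \emph{Int. J. Geom. Methods Mod. Phys.} 2 (2005), 839--871.

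\bibitem{book} M.~de Le\'on, M.~Salgado and S.~Vilari\~no. \emph{Methods of Differential Geometry in Classical Field Theories: $k$-Symplectic and $k$-Cosymplectic Approaches}. World Scientific, 2016.

\bibitem{LZ} M.~de Le\'on and X.~Zhao. Higher-order and non-geometric symmetries and Noether's theorem in $k$-cosymplectic Hamiltonian field theory. arXiv:2609.23034 (2026).

\bibitem{EMR99} A.~Echeverr\'ia-Enr\'iquez, M.~C.~Mu\~noz-Lecanda and N.~Rom\'an-Roy. Multivector field formulation of Hamiltonian field theories: equations and symmetries. \emph{J. Phys. A} 32 (1999), 8461--8484.

\bibitem{EMR02} A.~Echeverr\'ia-Enr\'iquez, M.~C.~Mu\~noz-Lecanda and N.~Rom\'an-Roy. A geometrical analysis of the field equations in field theory. \emph{Int. J. Math. Math. Sci.} 29 (2002), 687--699.

\bibitem{Forstneric} F.~Forstneri\v c. \emph{Stein Manifolds and Holomorphic Mappings}, second edition. Springer, 2017.

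\bibitem{GM} J.~A.~G\'alvez and P.~Mira. Uniqueness of immersed spheres in three-manifolds. \emph{J. Differential Geom.} 116 (2020), 459--480.

\bibitem{Gunther} C.~G\"unther. The polysymplectic Hamiltonian formalism in field theory and calculus of variations I: The local case. \emph{J. Differential Geom.} 25 (1987), 23--53.

\bibitem{Klainerman} S.~Klainerman. The null condition and global existence to nonlinear wave equations. \emph{Lectures in Appl. Math.} 23 (1986), 293--326.

\bibitem{MRSV} J.~C.~Marrero, N.~Rom\'an-Roy, M.~Salgado and S.~Vilari\~no. Reduction of polysymplectic manifolds. \emph{J. Phys. A} 48 (2015), 055206.

\bibitem{MP} E.~Mitidieri and S.~I.~Pohozaev. A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. \emph{Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{PR} C.~Paufler and H.~R\"omer. De Donder-Weyl equations and multisymplectic geometry. \emph{Rep. Math. Phys.} 49 (2002), 325--334.

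\bibitem{Rauch} J.~Rauch. \emph{Hyperbolic Partial Differential Equations and Geometric Optics}. Graduate Studies in Mathematics 133, American Mathematical Society, 2012.

\bibitem{RRSV} N.~Rom\'an-Roy, \'A.~M.~Rey, M.~Salgado and S.~Vilari\~no. On the $k$-symplectic, $k$-cosymplectic and multisymplectic formalisms of classical field theories. \emph{J. Geom. Mech.} 3 (2011), 113--137; arXiv:0705.4364.

\bibitem{Taylor} M.~E.~Taylor. \emph{Partial Differential Equations III: Nonlinear Equations}, second edition. Springer, 2011.

\end{thebibliography}

\end{document}
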